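\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

\title{Prefix Covering Designs by Hand:\\ A Simpler Proof of the Hyperclique Bounds for Klee's Measure Problem in Dimensions $d\ge 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorbachev and K\"unnemann (SoCG'23) used \emph{prefix covering designs} to reduce 3-uniform hyperclique detection to Klee's measure problem and related problems. They obtained the exponents $40/21$ for $d=4$, $20/9$ for $d=5$, and $d/3+2\sqrt d/9-o(\sqrt d)$ in general. Their designs for $d=4,5$ were found by a SAT solver and verified by a program. Can all three bounds be proved by one short argument?

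We derive them from a single elementary lemma, which asks only that certain pairs of sets meet. It gives the exponents
\begin{itemize}
\item $44/23>1.913$ for $d=4$, from five subsets of $\ZZ_2^2$ (improving on $40/21<1.905$),
\item $20/9$ for $d=5$, from two subsets of $\ZZ_5$,
\item $d/3+2\sqrt d/9-o(\sqrt d)$ for general $d$, from the lines of an affine plane.
\end{itemize}
No computer is needed. We also give short, complete proofs of the geometric reductions.
\end{abstract}

\section{Introduction}

Several basic problems on $N$ axis-parallel boxes in $\RR^d$ have algorithms whose exponent grows linearly with $d$. Klee's measure problem asks for the volume of their union, and the depth problem asks for the largest number of boxes with a common point. Both can be solved in time $N^{d/2+o(1)}$~\cite{OY91,Chan13}. Chan~\cite{Chan10} gave a matching conditional lower bound for combinatorial algorithms. For general algorithms, K\"unnemann~\cite{Kun22} matched the exponent for $d=3$ by a reduction from 3-uniform hyperclique detection.

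Gorbachev and K\"unnemann~\cite{GK23} isolated the combinatorial object behind this reduction and constructed better ones for $d\ge4$. Their proof takes two separate routes. For $d=4$ and $d=5$, it presents tables on 40 symbols and has a program check all triplets. For large $d$, it converts covering designs that satisfy a matching condition, verifies that condition for projective planes, and pads the result to reach the remaining dimensions. This leads to the following question:
\begin{center}
\emph{Is there one construction, checkable by hand,\\ that gives the bounds in both small and large dimensions?}
\end{center}

\subsection{Our Results}

We give such a construction. First we recall the object to be constructed.

\begin{definition}[\cite{GK23}]
Let $d\ge3$ and $K\ge4$. Sequences $s_1,\dots,s_d$ over a set of $K$ elements form a \emph{$(d,K,\alpha)$ prefix covering design} (PCD) if the following hold.
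\begin{itemize}
\item \textbf{Triplet condition:} Any three elements can be covered by at most three prefixes of the sequences, of total length at most $\alpha$.
\item \textbf{Singleton condition:} If $x$ occurs more than once, then $\lmin(x)+\lmax(x)\le\alpha+1$. Here $\lmin(x)$ and $\lmax(x)$ are the smallest and largest positions at which $x$ occurs in any sequence.
\end{itemize}
We write $\gamma_d$ for the supremum of $K/\alpha$ over all PCDs with $d$ sequences.
\end{definition}

In the \emph{3-uniform $K$-hyperclique problem}, the input is a 3-uniform hypergraph with $K$ vertex parts of size $n$. The task is to decide whether one can pick a vertex from each part so that any three picked vertices form an edge. A PCD turns this into a geometric problem.

\begin{proposition}\label{prop:red}
Suppose that a $(d,K,\alpha)$ PCD exists and that, for some $c\ge1$, one of the following problems can be solved in time $O(N^c)$:
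\begin{itemize}
\item Klee's measure problem or the depth problem in $\RR^d$,
\item the largest-volume or the maximum-perimeter empty anchored box problem in $\RR^{2d}$.
\end{itemize}
Then 3-uniform $K$-hyperclique can be solved in time $O(n^{c\alpha})$.
\end{proposition}

This is the reduction of~\cite{Kun22,GK23}. Appendix~\ref{sec:red} defines the empty box problems and gives a full proof. The main theorem supplies the designs.

\begin{theorem}\label{thm:main}
We have
\[
\gamma_4\ge\frac{44}{23},\qquad \gamma_5\ge\frac{20}{9},\qquad
\gamma_d\ge\frac d3+\frac29\sqrt d-o(\sqrt d).
\]
\end{theorem}

The last two bounds are those of~\cite{GK23}, and the first exceeds their $40/21$. Our designs for $d=4,5$ are new infinite families, which replace their $(4,40,21)$ and $(5,40,18)$ tables.

The idea is to stop choosing sequences entry by entry. We choose only the \emph{set} of sequences in which each element occurs, and a fixed sorting rule determines the positions. The singleton condition then becomes a count, and the triplet condition becomes a statement about pairs of sets (Lemma~\ref{lem:key}). This leaves one case to check for $d=5$ and three for $d=4$.

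\paragraph{Connection to covering designs.}
The same lemma gives the following conversion, from which we deduce the bound for general $d$.

\begin{theorem}\label{thm:cover}
Let $d\ge3$, and let $r\ge t\ge1$ be integers. Let $P$ be a set of points, partitioned into sets $U_1,\dots,U_d$ of size $t$. Let $B_1,\dots,B_d\subseteq P$ be blocks such that any two points lie in a common block and $|B_i\setminus U_i|\le r$ for all $i$. Then
\[
\gamma_d\ge\frac{d(r+t)}{3r+t}.
\]
\end{theorem}

This contains the conversion theorem of~\cite{GK23}, in which $|P|=v=dt$, $|B_i|=k$ and $U_i\subseteq B_i$. In that setting $k\ge2t$: either $k=v$, or every point lies in at least two blocks and $kd\ge2v$. So we may take $r=k-t$, which gives their bound $\gamma_d\ge d/(3-\frac{2v}{kd})$.

\subsection{Consequences: The conditional lower bounds}

The bounds of~\cite{GK23} are stated under the 3-uniform hyperclique hypothesis~\cite{LVW18}, which rules out time $O(n^{K-\varepsilon})$ for all $K\ge4$ and $\varepsilon>0$. This hypothesis was recently refuted~\cite{ALPPW26,CIMY26,Fis26}. We make no use of the refutation, and we state the conclusion in a form that remains meaningful after it. Let $\theta$ be the infimum of all $\tau$ such that, for some $K\ge4$, 3-uniform $K$-hyperclique can be solved in time $O(n^{\tau K})$. The hypothesis is the statement $\theta=1$.

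\begin{corollary}
If a problem listed in Proposition~\ref{prop:red} can be solved in time $O(N^c)$ with $c\ge1$, then $c\ge\theta\gamma_d$. In particular,
\[
c\ge\frac{44}{23}\,\theta\ \text{ for } d=4,\qquad
c\ge\frac{20}{9}\,\theta\ \text{ for } d=5,\qquad
c\ge\Bigl(\frac d3+\frac29\sqrt d-o(\sqrt d)\Bigr)\theta\ \text{ in general.}
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:red} gives $\theta K\le c\alpha$ for every $(d,K,\alpha)$ PCD. Take the supremum of $K/\alpha$ and apply Theorem~\ref{thm:main}.
\end{proof}

Setting $\theta=1$ gives the three lower bounds of~\cite{GK23} for all four problems, with a higher exponent for $d=4$.

\paragraph{Related Work.}
The closest work is~\cite{GK23}, and we reuse several of its ideas. Repeating elements in reverse order goes back to the three-dimensional design of~\cite{Kun22} and is also used in~\cite{GK23}. The designs behind Theorem~\ref{thm:cover} are essentially the replicated designs of~\cite{GK23}, whose appendix also notes that the matching condition can be dropped at a small cost. Our first three sets for $d=4$ were suggested by their table, in which three consecutive levels follow the three perfect matchings on the four sequences. Affine planes are a classical source of coverings; see~\cite{GKP95}. The contributions here are Lemma~\ref{lem:key}, the two small families, and the shorter proofs. The only external result that we use is the prime number theorem.

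\section{Constructions}

Fix integers $T\ge2$ and $w\ge0$, and put $g=T+w$. The elements are the pairs
\[
x=(h,u),\qquad h\in[d],\quad 0\le u<g.
\]
We call $h(x)=h$ the \emph{home} of $x$ and $u(x)=u$ its \emph{rank}. Suppose that each element $x$ is given a set $S(x)\subseteq[d]$ containing $h(x)$. We call $x$ a \emph{guest} of $s_i$ if $i\in S(x)$ and $i\ne h(x)$. The sequences are
\[
s_i=\bigl((i,g-1),\dots,(i,1),(i,0),\ \text{the guests of $s_i$ in order of increasing rank}\bigr),
\]
with ties broken arbitrarily.

\begin{lemma}\label{lem:key}
Suppose that the following hold.
\begin{itemize}
\item \textbf{Load condition:} For every $u\ge0$, each sequence has at most $u+w$ guests of rank at most~$u$.
\item \textbf{Pair condition:} Whenever $u(x)\le u(y)$ and $u(x)+2u(y)<T$, either
\begin{enumerate}
\item[(a)] $S(x)\cap S(y)\ne\emptyset$, or
\item[(b)] every sequence contains $x$ or $y$ among its first $g+w+u(x)$ entries.
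\end{enumerate}
\end{itemize}
Then $s_1,\dots,s_d$ form a PCD with $K=d(T+w)$ and $\alpha=2T+3w$.
\end{lemma}

\begin{proof}
Note that $\alpha=2g+w=3g-T$. An element $x$ lies in the prefix of $s_{h(x)}$ of length $g-u(x)$, which we call its \emph{home prefix}. By the load condition, every occurrence of $x$ is at a position at most $g+w+u(x)$. These two bounds add up to $\alpha$, so the singleton condition holds.

Now take three elements with $u(x)\le u(y)\le u(z)$. If $u(x)+2u(y)\ge T$, their home prefixes have total length at most $3g-T=\alpha$. Otherwise the pair condition applies to $x$ and $y$.

In case (a), some prefix of length at most $g+w+u(y)$ contains both $x$ and $y$. Add the home prefix of $z$, which has length at most $g-u(y)$.

In case (b), a prefix of $s_{h(z)}$ of length at most $g+w+u(x)$ contains $z$ and one of $x,y$. Add the home prefix of the other one, which has length at most $g-u(x)$.

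In both cases the total length is at most $2g+w=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=4,5$]
Index the sequences by the group $\ZZ_5$ if $d=5$, and by $\ZZ_2^2=\{0,a,b,c\}$ if $d=4$. Let $\lambda$ be a positive integer, and call $\lfloor u(x)/\lambda\rfloor$ the \emph{layer} of $x$. For $x$ in layer $j$, set $S(x)=h(x)+D_j$, where the sets $D_j$ and the parameters are as follows. In all later layers, $D_j=\{0\}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|ccccc|}
\hline
$d$ & $T$ & $w$ & $D_0$ & $D_1$ & $D_2$ & $D_3$ & $D_4$\\
\hline
$5$ & $3\lambda$ & $\lambda+1$ & $\{-1,0,1\}$ & $\{0,2\}$ & $\{0\}$ & $\{0\}$ & $\{0\}$\\
$4$ & $10\lambda$ & $\lambda+1$ & $\{0,a\}$ & $\{0,b\}$ & $\{0,c\}$ & $\{0,a,b\}$ & $\{0,c\}$\\
\hline
\end{tabular}
\end{center}

Each sequence has $|D_j|-1$ guests of every rank in layer $j$. This number is two in one layer and at most one in all others. Hence there are at most $u+1+\lambda=u+w$ guests of rank at most $u$, which is the load condition.

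For the pair condition, let $x$ and $y$ lie in layers $i\le j$. We may assume $i+2j<T/\lambda$.

\smallskip
\emph{Dimension five.} Here $i+2j<3$, so $i=0$ and $j\le1$. The complement of $S(x)$ consists of two consecutive residues, while $S(y)$ contains two residues that differ by $2$. Thus $S(y)$ does not fit in this complement, and (a) holds. Lemma~\ref{lem:key} gives a $(5,\,20\lambda+5,\,9\lambda+3)$ PCD.

\smallskip
\emph{Dimension four.} Here $i+2j<10$, so either $j\le3$, or $j=4$ and $i\le1$.
\begin{enumerate}
\item If $j=3$, then $|S(x)|+|S(y)|\ge5$, so (a) holds.
\item If $i<j\ne3$, then $D_i$ and $D_j$ are different subgroups of order two. Every coset of one meets every coset of the other, so (a) holds.
\item If $i=j\le2$, then $S(x)$ and $S(y)$ are cosets of the same subgroup of order two. If they are equal, (a) holds. Otherwise every sequence contains $x$ or $y$. In layers $0,1,2$ a sequence has exactly one guest of each rank, so all occurrences of $x$ and $y$ are at positions at most $g+u(y)+1\le g+u(x)+\lambda$. Thus (b) holds.
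\end{enumerate}
Lemma~\ref{lem:key} gives a $(4,\,44\lambda+4,\,23\lambda+3)$ PCD.

\smallskip
Letting $\lambda\to\infty$ yields $\gamma_5\ge20/9$ and $\gamma_4\ge44/23$.
\end{proof}

For larger $d$, we use only alternative (a).

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\lambda$ be a positive integer, and set $T=2\lambda t$ and $w=\lambda(r-t)+t$. Split the ranks below $\lambda t$ into $\lambda$ \emph{rounds} of $t$ consecutive ranks. In each round, colour the $t$ elements with home $i$ bijectively by the points of $U_i$. If $x$ has colour $p$, let
\[
S(x)=\{h(x)\}\cup\{i: p\in B_i\}.
\]
If $x$ is uncoloured, let $S(x)=\{h(x)\}$.

In one round, the guests of $s_i$ correspond to the points of $B_i\setminus U_i$, so there are at most $r$ of them. If $m$ rounds begin at a rank at most $u$, then $m\le\lambda$ and $mt\le u+t$. The number of guests of rank at most $u$ is therefore at most $mr=mt+m(r-t)\le u+w$.

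If $u(x)\le u(y)$ and $u(x)+2u(y)<T$, then both $x$ and $y$ are coloured. Either their colours are equal, and then so are their homes, or their colours lie in a common block. So (a) holds, and Lemma~\ref{lem:key} gives
\[
\gamma_d\ge d\cdot\frac{\lambda(r+t)+t}{\lambda(3r+t)+3t}.
\]
Let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for general $d$]
As the claim is asymptotic, assume $d\ge9$. Let $q$ be the largest prime with $q\le\sqrt d-1$. By the prime number theorem, $q=(1-o(1))\sqrt d$. The plane $\FF_q^2$ has $q^2+q\le d$ lines, so we can list them as $L_1,\dots,L_d$, allowing repetitions. Set
\[
P=[d]\times\FF_q^2,\qquad U_i=\{i\}\times\FF_q^2,\qquad B_i=[d]\times L_i.
\]
Any two points of the plane, equal or not, lie on a line, so any two points of $P$ share a block. Theorem~\ref{thm:cover} with $t=q^2$ and $r=dq$ gives
\[
\gamma_d\ge\frac{d(d+q)}{3d+q}
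=\frac d3+\frac{2q}{9}-\frac{2q^2}{9(3d+q)}
\ge\frac d3+\frac{2q}{9}-\frac2{27}.\qedhere
\]
\end{proof}

\section{Conclusion and Outlook}

One sorting rule and a condition on pairs suffice for all three lower bounds. We have not revisited the complementary upper bounds of~\cite{GK23}, namely $\gamma_4<2$ and $\gamma_d\le d/3+O(\sqrt d)$. With the first of these, Theorem~\ref{thm:main} gives $44/23\le\gamma_4<2$, and we do not know the exact value. Our design for $d=5$ never uses alternative (b), so it is natural to ask whether $20/9$ can be improved as well.

\appendix

\section{Reductions}\label{sec:red}

We prove Proposition~\ref{prop:red} by reducing hyperclique detection to covering a grid, and covering a grid to each of the four problems. The digit encoding is from~\cite{Kun22,GK23}, the use of complements for depth is from~\cite{Chan10}, and the staircases are from~\cite{GKWW12,GK23}. Throughout, $d$, $K$ and $\alpha$ are constants. Every instance has size $O(n^\alpha)$ and is built in time $O(n^\alpha)$, so an $O(N^c)$-time algorithm with $c\ge1$ gives total time $O(n^{c\alpha})$.

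\paragraph{Covering a grid.}
Let $s_1,\dots,s_d$ be the PCD. By the triplet condition, every element occurs. No sequence is longer than $\alpha$, since an entry beyond position $\alpha$ would violate the triplet condition if it is the only occurrence of its element, and the singleton condition otherwise.

Index the vertex parts by the $K$ elements, and identify each part with $\{0,\dots,n-1\}$. Let $M=n^\alpha$, and consider the grid $\{0,\dots,M-1\}^d$. Write each coordinate with $\alpha$ digits in base $n$, most significant first. For $\ell\le|s_i|$, give the $\ell$-th digit of the $i$-th coordinate the \emph{label} $s_i[\ell]$. A digit with label $x$ names a vertex of part $x$. Unlabelled digits are ignored. For each $x$, declare one digit with label $x$ at position $\lmin(x)$ to be \emph{primary}.

Call a grid point \emph{good} if every labelled digit equals the primary digit of its label, and the $K$ vertices so named form a hyperclique. A good point exists if and only if a hyperclique does.

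Fixing the leading digits of a coordinate confines it to an interval. So any family of prefixes of total length at most $\alpha$ cuts the grid into at most $n^\alpha$ boxes, which we call \emph{cells}, on each of which the digits in those prefixes are constant. We output two kinds of boxes.
\begin{enumerate}
\item For each non-primary digit, say with label $x$ and at position $\ell$, take the prefix that ends in the primary digit of $x$ and the prefix that ends just before the given digit. Their total length is $\lmin(x)+\ell-1\le\alpha$. In each cell, the primary digit is constant and the given digit is the first free digit of its coordinate. The points of the cell at which the two digits differ thus form at most two boxes. Output these boxes.
\item For each triplet of elements, take the prefixes from the triplet condition, and select in them one digit for each of the three labels. Output every cell on which these three digits name a non-edge.
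\end{enumerate}
None of these $O(n^\alpha)$ boxes contains a good point. Conversely, a point outside the boxes of the first kind has equal digits wherever the labels are equal. If it also avoids the boxes of the second kind, it is good. It remains to decide whether some grid point is uncovered.

\paragraph{Klee's measure problem and depth.}
Replace each grid box $\prod_i\{a_i,\dots,b_i\}$ by $\prod_i[a_i,b_i+1]$. The union has volume less than $M^d$ exactly when some grid point is uncovered.

For depth, let $m$ be the number of grid boxes. Split the complement of each of them in the grid into at most $2d$ disjoint grid boxes, according to the first coordinate that is out of range and the side on which it lies. A grid point lies in at most $m$ of the new boxes, with equality exactly when it is uncovered. Realize each new box $\prod_i\{a_i,\dots,b_i\}$ as $\prod_i[a_i,b_i+\frac12]$. Rounding a real point down keeps it in every box that contains it, so the maximum depth is attained on the grid.

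\paragraph{Empty Box problems.}
The input consists of $N$ points and a bounding box $[0,U]^{2d}$. An \emph{anchored box} has the form $\prod_{i=1}^d(0,x_i)\times(0,y_i)$ with $0<x_i,y_i\le U$, and it is \emph{empty} if it contains no input point. We seek an empty anchored box of maximum \emph{value}, meaning either its perimeter $\sum_i(x_i+y_i)$ or its volume $\prod_i x_iy_i$.

Translate the grid and its boxes to $\{A,\dots,U\}^d$, where $A=2dM$ and $U=A+M-1$. Define
\[
\begin{array}{lll}
\psi(t)=A+U-t, & V=d(A+U) & \text{for perimeter,}\\[2pt]
\psi(t)=AU/t, & V=(AU)^d & \text{for volume.}
\end{array}
\]
In both cases $\psi$ is positive and strictly decreasing on $[A,U+1]$, and $\psi(A)=U$. For every grid point $z$, the anchored box
\[
Q(z)=\prod_{i=1}^d(0,z_i)\times(0,\psi(z_i))
\]
has value $V$. We create the following $O(n^\alpha)$ points, whose coordinates are ratios of $O(\log n)$-bit integers.
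\begin{itemize}
\item For each $i\in[d]$ and each integer $A\le t<U$, a \emph{staircase point} whose $i$-th coordinate pair is $(t,\psi(t+1))$ and whose other coordinates are $1$.
\item For each grid box $B=\prod_i\{a_i,\dots,b_i\}$, a point $p_B$ whose $i$-th coordinate pair is $(a_i-1,\psi(b_i+1))$ for every $i$.
\end{itemize}
The box $Q(z)$ contains no staircase point, since that would require $t<z_i<t+1$. It contains $p_B$ if and only if $z\in B$. Hence $Q(z)$ is empty exactly when $z$ is uncovered. It remains to show that every empty anchored box $Q$ of value at least $V$ has the form $Q(z)$.

All sides of $Q$ exceed $1$. Otherwise its perimeter would be at most $1+(2d-1)U$ and its volume at most $U^{2d-1}$. These are less than the respective values of $V$, because $1+(d-1)(M-1)<A$ and $(U/A)^d<(1+\frac1{2d})^d<2\le U$.

Set $z_i=\max\{A,\lceil x_i\rceil\}$, so that $z$ is a grid point and $x_i\le z_i$. If $z_i=A$, then $y_i\le U=\psi(z_i)$. If $z_i>A$, then $t=z_i-1<x_i$, and since $Q$ avoids the staircase point for $i$ and $t$, we again get $y_i\le\psi(z_i)$. Thus $Q\subseteq Q(z)$. The value is strictly increasing in each side, so $Q=Q(z)$. This completes the proof of Proposition~\ref{prop:red}.\qed

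\end{document}
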